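\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{spec}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}

\begin{document}

\title[A Noether bound for the orthosymplectic supergroup]
{A quadratic Noether bound for the\\ orthosymplectic supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

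\begin{abstract}
We apply the second fundamental theorem of Lehrer and Zhang to the invariants of
several supermatrices under $\OSp(m|2n)$. These invariants are generated in bounded
degree exactly when $m\le1$ or $n=0$. For $\OSp(1|2n)$ we prove that degree
$4n^2+4n+4$ suffices for any number of supermatrices, and that the quadratic order
is correct. For all $m$ and $n$ we obtain a relative bound which depends only on the
superdimension $m-2n$. In the classical case the method determines, up to an absolute
constant, how many $k$-th powers can occur in a non-zero product in a nil algebra of
index $n$.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental theorems for the orthosymplectic supergroup \cite{LZ1,DLZ,LZ2}
describe its tensor invariants by Brauer diagrams. The kernel found in \cite{LZ2} has
since been studied in detail by Y.~Zhang \cite{Zh} and Coulembier \cite{Co}. Applied to
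supermatrices, these theorems show that the invariants are generated by the supertraces
of all words, and they give all relations among them. This paper asks which of these
infinitely many generators are needed.

For $\GL_n$ the answer is governed by the Nagata--Higman theorem. The largest degree of
a necessary generator equals the least $\nu(n)$ such that the identity $x^n=0$ implies
$x_1\cdots x_{\nu(n)}=0$; see \cite{Pr,Ra,DF}. Kuzmin \cite{Ku} and Razmyslov \cite{Ra}
proved that
\[
n(n+1)/2\le\nu(n)\le n^2,
\]
and Goel \cite{Go} has recently lowered the upper bound by $2$ for $n\ge3$. With the
work of Procesi \cite{Pr}, Razmyslov's result gives the degree bounds $m^2$ for
$\mathrm O(m)$ and $4n^2$ for $\Sp(2n)$.

Let $R$ be the algebra of $\OSp(m|2n)$-invariants of countably many supermatrices, and
let $R_+$ be its ideal of elements without constant term. An invariant is
\emph{decomposable} if it lies in $R_+^2$. Let $\beta(m|2n)$ be the supremum of the
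degrees in which $R_+/R_+^2$ is non-zero. Our main result is the following.

\begin{theorem}\label{thm:A}
The number $\beta(m|2n)$ is finite if and only if $m\le1$ or $n=0$. For $n\ge1$,
\[
\tfrac12 n(n+1)\le\beta(1|2n)\le 4n^2+4n+4 .
\]
\end{theorem}

The new assertion is the upper bound. The failure of finite generation for $m\ge2$,
$n\ge1$ is a familiar property of supersymmetric polynomials (compare \cite{Se}), and
the lower bound is inherited from $\GL_n$.

In general there is a relative bound. Put $d=\min(m,2n)$. The polynomials of type
$((d+1)^{d+1})$, defined in \S\ref{ss:prod}, come from the trace identities of lowest
degree for $(d|d)$-supermatrices by discarding all terms which involve traces. For
$d=0$ they are the constants. For $d=1$ they are spanned by the triple commutators
$[[x_i,x_j],x_k]$ in three distinct letters.

\begin{theorem}\label{thm:B}
Let $N>(m-2n)^2$. Let $p_1,\dots,p_N$ be values of polynomials of type
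$((d+1)^{d+1})$ at non-empty words in the supermatrices and their adjoints, and let
$y_1,\dots,y_N$ be non-empty words. Then $\str(p_1y_1\cdots p_Ny_N)$ is decomposable.
\end{theorem}

For $d=0$ this is the pair of classical bounds quoted above. In \S\ref{s:classical} the
same method gives a statement about nil algebras which interpolates between Higman's
lemma \cite{Hi} and Razmyslov's bound.

The central open problem in this subject is Kuzmin's conjecture that
$\nu(n)=n(n+1)/2$. I have not been able to prove it, even asymptotically, and the
results here are considerably narrower. They determine orders of growth and leave the
constants open.

The proofs start from Razmyslov's observation \cite{Ra} that a function supported on
the long cycles of a symmetric group is an eigenvector for the sign twist. The link
between superalgebra invariants and trace identities is due to Berele \cite{Be}. For
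$\OSp(1|2n)$, the sign twist leaves one row and one column of a Young diagram
unbounded. We bound them by $4n+2$, using a zonal spherical vector in the kernel
described in \cite{LZ2}. The number $4n+2$ also occurs in the Amitsur--Levitzki theorem
for $\mathfrak{osp}(1|2n)$ of Gi\'e, Pinczon and Ushirobira \cite{GPU}.

\subsection{Supermatrices}
Let $V_\C$ be a complex superspace of dimension $(m|2n)$ with an even non-degenerate
supersymmetric form. Let $\Lambda$ be the Grassmann algebra on countably many
generators, and put $V=V_\C\ot\Lambda$ and $G=\OSp(V)$. A \emph{supermatrix} is an even
$\Lambda$-endomorphism $x$ of $V$, and $x^\dag$ denotes its adjoint. The supertrace
satisfies
\[
\str(xy)=\str(yx),\qquad \str(x^\dag)=\str(x),\qquad \str(1)=m-2n .
\]
The algebra $R$ consists of the $G$-invariants in the supersymmetric algebra on
countably many copies of $\End(V_\C)^*$. We regard its elements as functions of
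sequences of supermatrices.

\subsection{Primitive functionals}\label{ss:prim}
Let $F$ be the free associative $\C$-algebra without unit on the letters
$x_i,x_i^\dag$ $(i\ge1)$, with its involution $\dag$. By the first fundamental theorem
\cite{LZ1,DLZ} and polarisation, the elements $\str(u)$ with $u\in F$ generate $R$.
Hence they span $R_+/R_+^2$.

\begin{definition}
A linear map $f:F\to\C$ is \emph{primitive} if $f(u)=\bar f(\str u)$ for some linear
map $\bar f:R_+\to\C$ which vanishes on $R_+^2$.
\end{definition}

A primitive $f$ satisfies $f(uv)=f(vu)$ and $f(u^\dag)=f(u)$. An endomorphism $\theta$
of $F$ which commutes with $\dag$ induces an endomorphism of $R$ preserving $R_+$.
Therefore $f\circ\theta$ is primitive whenever $f$ is. Every word of length $r$ is the
image of $x_1\cdots x_r$ under such a substitution. It follows that
\begin{equation}\label{eq:crit}
(R_+/R_+^2)_r\ne0\iff f(x_1\cdots x_r)\ne0\ \text{ for some primitive }f .
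\end{equation}

\section{Long cycles and the invariant theory of $\GL(V)$}

Permutations are composed from right to left. For a partition $\la$ of $r$, let
$S^\la$ be the corresponding simple $\Sym_r$-module, let $I_\la$ be the corresponding
simple ideal of $\C\Sym_r$, and let $\la'$ be the transposed partition.

An $r$-cycle in $\Sym_r$ is called \emph{long}. We identify the long cycle
$(i_1\,i_2\,\dots\,i_r)$ with the cyclic word $x_{i_1}x_{i_2}\cdots x_{i_r}$. A linear
function $\phi$ on $\C\Sym_r$ is \emph{long} if it vanishes on all permutations other
than the long cycles. Its \emph{spectrum} is
\[
\Spec(\phi)=\{\la\mid\phi(I_\la)\ne0\}.
\]
The values of a primitive $f$ on cyclic words define a long function $f_r$ for each $r$.

\subsection{The second fundamental theorem and the sign twist}

\begin{lemma}[Razmyslov]\label{lem:sign}
The spectrum of a long function is closed under transposition.
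\end{lemma}

\begin{proof}
The automorphism $\epsilon:\sigma\mapsto\sgn(\sigma)\sigma$ of $\C\Sym_r$ maps $I_\la$
onto $I_{\la'}$. If $\phi$ is long, then $\phi\circ\epsilon=(-1)^{r-1}\phi$.
\end{proof}

Let $e_d(\la)$ be the number of boxes $(i,j)$ of $\la$ with $i>d$ and $j>d$.

\begin{proposition}\label{prop:hook}
Let $f$ be primitive and $d=\min(m,2n)$. Then $e_d(\la)\le(m-2n)^2$ for every
$\la\in\Spec(f_r)$.
\end{proposition}

\begin{proof}
The second fundamental theorem for $\GL(V)$ (\cite{BR}; see \cite[\S2.2]{LZ2}) states
that $I_\la$ acts as zero on $V^{\ot r}$ if and only if $\la$ contains the box
$(m+1,2n+1)$.

Suppose that $\la$ contains this box, and let $z=\sum c_\sigma\sigma\in I_\la$. The
ideal $I_\la$ is stable under $\sigma\mapsto\sigma^{-1}$. Taking supertraces against
$x_1\ot\dots\ot x_r$ therefore gives
\[
\sum_\sigma c_\sigma\prod_{(i_1\,\dots\,i_k)}\str(x_{i_1}\cdots x_{i_k})=0,
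\]
where the product is over the cycles of $\sigma$. Terms with at least two cycles lie in
$R_+^2$, so $f_r(z)=0$.

Thus no $\la\in\Spec(f_r)$ contains the box $(m+1,2n+1)$. By Lemma~\ref{lem:sign}, none
contains $(2n+1,m+1)$ either. Hence a box $(i,j)$ of $\la$ with $i,j>d$ has
$i,j\le\max(m,2n)$, and there are $(m-2n)^2$ such positions.
\end{proof}

\subsection{Powers}

\begin{lemma}\label{lem:pow}
Let $\phi$ be a long function on $\C\Sym_r$ and let $k\ge1$. Suppose that
\begin{equation}\label{eq:sym}
\sum_{\rho\in\Sym_k}\phi(v_0v_{\rho(1)}\cdots v_{\rho(k)})=0
\end{equation}
whenever $v_0,\dots,v_k$ are non-empty words which together contain each of
$x_1,\dots,x_r$ exactly once. Then every $\la\in\Spec(\phi)$ has at most $k$ rows and
at most $k$ columns.
\end{lemma}

\begin{proof}
For a subset $K$ of $\{1,\dots,r\}$ with $|K|=k+1$, put
$a_K=\sum_{\pi\in\Sym(K)}\pi$. The elements $\sigma a_K$ span a two-sided ideal. By the
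branching rule, this ideal is the sum of the $I_\la$ with $\la_1>k$.

If the coset $\sigma\Sym(K)$ contains no long cycle, then $\phi(\sigma a_K)=0$.
Otherwise we may assume that $\sigma$ is long. Cut its cyclic word after each letter
indexed by $K$, obtaining non-empty words $v_0,\dots,v_k$. Replacing $\sigma$ by
$\sigma\pi$ changes only the successors of the last letters of these words. So the long
cycles in the coset are exactly the $k!$ cyclic arrangements of $v_0,\dots,v_k$, and
$\phi(\sigma a_K)=0$ by \eqref{eq:sym}.

This proves $\la_1\le k$. Lemma~\ref{lem:sign} then gives $\la'_1\le k$.
\end{proof}

\subsection{Products of polynomials}\label{ss:prod}
For $z=\sum c_\sigma\sigma\in\C\Sym_{s+1}$, define the multilinear polynomial
\[
L(z)=\sum_{\sigma\text{ long}}c_\sigma\,
x_{\sigma(s+1)}x_{\sigma^2(s+1)}\cdots x_{\sigma^s(s+1)} .
\]
When $s=0$ this is a constant. We say that a polynomial has \emph{type} $\kappa$ if it
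equals $L(z)$ for some $z\in I_\kappa$.

A polynomial may have several types. For example, the full linearisation
$\sum_{\rho\in\Sym_k}x_{\rho(1)}\cdots x_{\rho(k)}$ of $x^k$ has type $(k+1)$ and also
type $(1^{k+1})$.

\begin{proposition}\label{prop:arcs}
Let $p_1,\dots,p_N$ be polynomials of types $\kappa_1,\dots,\kappa_N$ in pairwise
disjoint sets of letters. Let $y_1,\dots,y_N$ be further distinct letters, and let
$r=\sum|\kappa_i|$ be the total number of letters. Suppose that $\phi$ is a long
function on $\C\Sym_r$ with
\[
\phi(p_1y_1\cdots p_Ny_N)\ne0 .
\]
Then, for some $\la\in\Spec(\phi)$, the module $S^\la$ occurs in the module induced
from $S^{\kappa_1}\boxtimes\dots\boxtimes S^{\kappa_N}$.
\end{proposition}

\begin{proof}
Put $y_0=y_N$. Let $K_i$ consist of $y_{i-1}$ and the letters of $p_i$, so that the
sets $K_i$ partition all the letters. Write $p_i=L(z_i)$, where $z_i\in\C\Sym(K_i)$
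lies in the ideal of type $\kappa_i$ and $y_{i-1}$ plays the part of $s+1$. Let
$\gamma$ send each $y_{i-1}$ to $y_i$ and fix the other letters.

Take $\sigma_i\in\Sym(K_i)$ for $1\le i\le N$. If some $\sigma_i$ is not long, it has a
cycle which avoids $y_{i-1}$. This is also a cycle of $\gamma\sigma_1\cdots\sigma_N$,
which is therefore not long. If each $\sigma_i$ is long, with cyclic word $y_{i-1}w_i$,
then $\gamma\sigma_1\cdots\sigma_N$ is the long cycle $w_1y_1\cdots w_Ny_N$. Hence
\[
\phi(\gamma z_1\cdots z_N)=\phi(p_1y_1\cdots p_Ny_N)\ne0 .
\]

It follows that $z_1\cdots z_N$ has a non-zero component in $I_\la$ for some
$\la\in\Spec(\phi)$. So $S^{\kappa_1}\boxtimes\dots\boxtimes S^{\kappa_N}$ occurs in
the restriction of $S^\la$ to $\prod_i\Sym(K_i)$. Frobenius reciprocity completes the
proof.
\end{proof}

\begin{lemma}\label{lem:add}
If $S^\la$ occurs in the module induced from
$S^{\kappa_1}\boxtimes\dots\boxtimes S^{\kappa_N}$, then
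$e_d(\la)\ge\sum_ie_d(\kappa_i)$.
\end{lemma}

\begin{proof}
Let $W$ be a superspace of dimension $(d|d)$, and let $W'$ be an even space of
dimension $|\la|$. Grade $W\oplus W'$ by giving $W$ degree $0$ and $W'$ degree $1$. For
$|\mu|\le|\la|$, the Schur functor $\mathbb S_\mu$ satisfies
\[
\mathbb S_\mu(W\oplus W')=\bigoplus_{\eta\subseteq\mu}
\mathbb S_\eta(W)\ot\mathbb S_{\mu/\eta}(W').
\]
By \cite{BR}, $\mathbb S_\eta(W)\ne0$ if and only if $e_d(\eta)=0$. So the lowest degree
occurring in $\mathbb S_\mu(W\oplus W')$ is $e_d(\mu)$. The hypothesis makes
$\mathbb S_\la(W\oplus W')$ a graded summand of
$\bigotimes_i\mathbb S_{\kappa_i}(W\oplus W')$. Comparing lowest degrees gives the
result.
\end{proof}

\section{Invariant theory for $\OSp(1|2n)$}

\subsection{The second fundamental theorem}
Let $B_{2j}^0$ be the vector space whose basis is the set of perfect matchings $D$ of
$\{1,\dots,2j\}$. Let $\kappa_D$ be the $G$-invariant linear form on $V^{\ot2j}$ which
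contracts the tensor factors along $D$.

\begin{theorem}[Lehrer--Zhang {\cite[\S5.3]{LZ2}}]\label{thm:sft}
The kernel of $D\mapsto\kappa_D$ is the sum of those $\Sym_{2j}$-isotypic components of
$B_{2j}^0$ whose partitions contain the box $(m+1,2n+1)$.
\end{theorem}

Let $D_0=\{\{1,2\},\{3,4\},\dots\}$. The union of $D$ and $D_0$ is a disjoint union of
cycles of even length. Half of these lengths form a partition $\rho(D)$ of $j$.

Let $c_0\in V\ot V$ be the invariant tensor dual to the form. For a supermatrix $s$,
put $\hat s=(s\ot1)c_0$. The super flip of $V\ot V$ sends $\hat s$ to
$\widehat{s^\dag}$. Hence, if $s=s^\dag$, contracting along the cycles of $D\cup D_0$
gives
\begin{equation}\label{eq:loops}
\kappa_D(\hat s\ot\dots\ot\hat s)=\prod_i\str\big(s^{\rho(D)_i}\big).
\end{equation}

We also use the following facts about zonal spherical functions \cite[VII.2]{Ma}. For
each partition $\mu$ of $j$ there is a vector $z_\mu=\sum_D\omega^\mu(D)D$ in the
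component of $B_{2j}^0$ of type $2\mu=(2\mu_1,2\mu_2,\dots)$. The zonal polynomial is
$Z_\mu=\sum_D\omega^\mu(D)p_{\rho(D)}$, where the $p_k$ are the power sums. Setting
every $p_k$ equal to $t$ gives
\begin{equation}\label{eq:zonal}
Z_\mu\big|_{p_k=t}=\prod_{(a,b)\in\mu}(t+2b-a-1).
\end{equation}

\subsection{Self-adjoint elements}
For the rest of this section, $m=1$ and $f$ is primitive.

\begin{proposition}\label{prop:sym}
If $s\in F$ and $s=s^\dag$, then $f(s^j)=0$ for all $j\ge2n+2$.
\end{proposition}

\begin{proof}
Take $\mu=(j-n-1,n+1)$. Then $2\mu$ contains the box $(2,2n+1)$, so $z_\mu$ lies in the
kernel described in Theorem~\ref{thm:sft}. By \eqref{eq:loops}, $Z_\mu$ becomes zero in
$R$ when each $p_k$ is replaced by $\str(s^k)$. Every monomial of $Z_\mu$ other than
$p_j$ becomes an element of $R_+^2$. Thus $c\,f(s^j)=0$, where $c$ is the coefficient
of $p_j$ in $Z_\mu$.

The number $c$ is the coefficient of $t$ in \eqref{eq:zonal}, so
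\[
c=\prod_{(a,b)\in\mu,\ (a,b)\ne(1,1)}(2b-a-1).
\]
The factors from the first row are $2b-2$ with $b\ge2$. Those from the second row are
odd. Hence $c\ne0$.
\end{proof}

\subsection{Arbitrary elements}
The next argument is an infinitesimal form of the classical identity which expresses
$\det(g)$ as a Pfaffian of $gg^\dag$.

\begin{proposition}\label{prop:all}
For every $u\in F$ and every $j>4n+2$, we have $f(u^j)=0$.
\end{proposition}

\begin{proof}
For $g\in1+tF[[t]]$ put $\ell(g)=f(\log g)\in t\,\C[[t]]$, applying $f$ to each
coefficient. Since $f$ vanishes on commutators,
$\frac{d}{dt}\ell(g)=f(g^{-1}\frac{dg}{dt})$. It follows, again because $f$ vanishes on
commutators, that $\ell(gh)=\ell(g)+\ell(h)$.

Take $g=1-tu$ and $h=1-tu^\dag$. Then $gh=1-s$, where
\[
s=t(u+u^\dag)-t^2uu^\dag .
\]
Using $f((u^\dag)^j)=f(u^j)$, we obtain
\[
\sum_{j\ge1}\frac{f(s^j)}{j}=2\sum_{j\ge1}\frac{f(u^j)}{j}\,t^j .
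\]
For each complex value of $t$, the element $s$ is self-adjoint. By
Proposition~\ref{prop:sym}, the polynomial $f(s^j)\in\C[t]$ is therefore zero for
$j\ge2n+2$. So the left side is a polynomial in $t$ of degree at most $2(2n+1)$.
\end{proof}

\section{The degree bounds}

\subsection{Proof of Theorem \ref{thm:B}}
Suppose that $f(p_1y_1\cdots p_Ny_N)\ne0$ for some primitive $f$. After composing $f$
with a substitution as in \S\ref{ss:prim}, we may assume that all the arguments of the
$p_i$, and all the $y_i$, are distinct letters.

The partition $((d+1)^{d+1})$ has $e_d=1$. By Proposition~\ref{prop:arcs} and
Lemma~\ref{lem:add}, some $\la\in\Spec(f_r)$ has $e_d(\la)\ge N$.
Proposition~\ref{prop:hook} then gives $N\le(m-2n)^2$. \qed

\subsection{Proof of Theorem \ref{thm:A}}
If $m=0$ or $n=0$, then $d=0$, and Theorem~\ref{thm:B} gives
$\beta(m|2n)\le(m-2n)^2$.

\subsubsection*{The upper bound for $m=1$}
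Let $n\ge1$, and suppose that $(R_+/R_+^2)_r\ne0$. By \eqref{eq:crit} there is a
primitive $f$ with $f_r\ne0$. Choose $\la\in\Spec(f_r)$.

Apply Proposition~\ref{prop:all} with $j=4n+3$ and $u=\sum_{i=0}^{4n+2}c_iv_i$, and take
the coefficient of $c_0c_1\cdots c_{4n+2}$. Since $f$ is invariant under cyclic
rotation, this shows that $f_r$ satisfies \eqref{eq:sym} with $k=4n+2$. By
Lemma~\ref{lem:pow}, the first row and first column of $\la$ together contain at most
$2(4n+2)-1$ boxes.

The remaining boxes number $e_1(\la)$, which is at most $(2n-1)^2$ by
Proposition~\ref{prop:hook}. Therefore
\[
r\le(8n+3)+(2n-1)^2=4n^2+4n+4 .
\]

\subsubsection*{The lower bound for $m=1$}
Write the odd part of $V_\C$ as $U\oplus U'$, with $U$ and $U'$ Lagrangian. Extend each
$x\in\End(U)$ by zero on $U'$ and on the even part. Then $x^\dag$ has image in $U'$ and
vanishes on $U$ and on the even part. Hence $xy^\dag=y^\dag x=0$ for all
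$x,y\in\End(U)$.

On such matrices, the supertrace of a word involving both letters and adjoints is zero.
The supertrace of a word in the letters alone is minus its ordinary trace on $U$.
Restriction is therefore a graded homomorphism from $R$ onto the algebra of
$\GL_n$-invariants of matrices. It follows that
$\beta(1|2n)\ge\nu(n)\ge n(n+1)/2$.

\subsubsection*{The case $m\ge2$, $n\ge1$}
Choose an even hyperbolic pair $e,e'$ and an odd hyperbolic pair $o,o'$ in $V_\C$. Let
$x$ multiply $e$ by $a$ and $o$ by $b$, and let it vanish on $e'$, on $o'$, and on the
orthogonal complement of these four vectors. Then
\[
xx^\dag=x^\dag x=0,\qquad \str(x^j)=a^j-b^j .
\]
Specialise $x_1$ to $x$ and all other supermatrices to $0$. This maps $R_+$ into the
ideal $(a-b)$ of $\C[a,b]$, and $R_+^2$ into $(a-b)^2$. Since $a^j-b^j$ is not divisible
by $(a-b)^2$, the invariant $\str(x_1^j)$ is indecomposable for every $j\ge1$. Hence
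$\beta(m|2n)=\infty$. \qed

\begin{remark}
The Lie superalgebra $\mathfrak{osp}(V_\C)$ is a $G$-stable direct summand of
$\End(V_\C)$, so restriction of invariants to it is surjective. The bound $4n^2+4n+4$
therefore holds also for any number of copies of the adjoint representation of
$\OSp(1|2n)$.
\end{remark}

\section{Application to the classical case}\label{s:classical}

In this section, algebras are associative, need not have a unit, and are defined over a
field of characteristic zero. For $1\le k<n$, let $M(n,k)$ be the largest $N$ such that
\begin{equation}\label{eq:prod}
x_1^k\,y_1\,x_2^k\,y_2\cdots y_{N-1}\,x_N^k
\end{equation}
is not a consequence of the identity $x^n=0$. Higman's lemma \cite{Hi} says that
$M(n,n-1)=1$. Razmyslov's bound gives $M(n,1)\le n^2/2$.

\begin{theorem}\label{thm:C}
For $1\le k<n$,
\[
\frac{n(n-k)}{4(k+1)}\le M(n,k)\le\frac{4n(n-k)}{k+1}.
\]
If $k+1>n/2$, then moreover $M(n,k)\le\max\{1,\,4(n-k-1)\}$.
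\end{theorem}

\begin{proof}
The question concerns linear equations with rational coefficients, so we may work over
$\C$.

Suppose that \eqref{eq:prod} is not a consequence of $x^n=0$, and put $r=N(k+1)$. There
is a linear form $g$ on the multilinear polynomials of degree $r-1$ which vanishes on
the consequences of $x^n=0$ but not on the full linearisation of \eqref{eq:prod}.
Adjoin one more letter $y_N$, and define a long function $\phi$ by $\phi(wy_N)=g(w)$.

We check that $\phi$ satisfies \eqref{eq:sym} with $k$ replaced by $n$. By cyclic
symmetry we may assume that $v_0=v'y_Nv''$. The sum in \eqref{eq:sym} is then
\[
g\Big(v''\sum_{\rho\in\Sym_n}v_{\rho(1)}\cdots v_{\rho(n)}\,v'\Big)=0 .
\]
By Lemma~\ref{lem:pow}, every $\la\in\Spec(\phi)$ fits in an $n\times n$ square. In
particular,
\begin{equation}\label{eq:area}
N(k+1)\le n^2 .
\end{equation}
If $k+1\le n/2$, then $n\le2(n-k)$, and \eqref{eq:area} proves the upper bound.

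Now let $k+1>n/2$. Then $N<2n$ by \eqref{eq:area}, so $a=\lceil N/2\rceil$ and
$b=\lfloor N/2\rfloor$ are at most $n$. Apply Proposition~\ref{prop:arcs}, regarding
$a$ of the linearised powers as having type $(k+1)$ and the other $b$ as having type
$(1^{k+1})$. By Pieri's rules, the resulting $\la\in\Spec(\phi)$ has $\la_{a+1}\le b$.
Since $\la$ also fits in the square,
\[
N(k+1)=|\la|\le an+(n-a)b=Nn-ab .
\]
Thus $(N^2-1)/4\le ab\le N(n-k-1)$. So either $N=1$ or $N\le4(n-k-1)$. This proves both
upper bounds.

For the lower bound we use Kuzmin's theorem \cite{Ku} (see also \cite{DF}) that the word
\[
yx\,yx^2\cdots yx^{n-1}
\]
is not a consequence of $x^n=0$. Its factor $yx^{i-1}$ contains
$\lfloor i/(k+1)\rfloor$ disjoint subwords, each consisting of one letter followed by
$x^k$. So the word has a subword which is a substitution instance of \eqref{eq:prod}
with
\[
N=\sum_{i=k+1}^n\Big\lfloor\frac{i}{k+1}\Big\rfloor
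\ge\sum_{i=k+1}^n\frac{i}{2(k+1)}
=\frac{(n-k)(n+k+1)}{4(k+1)} .
\]
That subword is not a consequence of $x^n=0$, and hence neither is \eqref{eq:prod} for
this $N$.
\end{proof}

\end{document}
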